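\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of strong instability of standing waves
for a quadratic Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ohta's theorem on the strong instability of
standing waves for a quadratic Klein-Gordon system in dimensions two and three,
with arbitrary positive masses.
The proof uses an exact identity for the second moment of the energy density.
It needs neither a localized virial estimate
nor a uniform bound for global solutions in the energy space.
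\end{abstract}

\section{Introduction}

Let $N\in\{2,3\}$ and $m_1,m_2>0$. This paper concerns the system
\begin{equation} \label{nlkg}
\begin{cases}
\p_t^2 u_1-\Delta u_1+m_1^2 u_1=2 \overline u_1 u_2, \\
\p_t^2 u_2-\Delta u_2+m_2^2 u_2=u_1^2
\end{cases}
\end{equation}
for $\vec u=(u_1,u_2):\R\times\R^N\to\mathbb C^2$.
We write $\|\cdot\|$ for the $L^2$ norm and $(\cdot,\cdot)_{L^2}$ for the real part
of the $L^2$ inner product, for scalar and vector functions alike.
On $X=H^1(\R^N)^2\times L^2(\R^N)^2$,
the energy density, the energy and the charge are given by
\begin{align*}
&e(\vec u,\vec v)
=\frac12\sum_{j=1}^2\bigl(|v_j|^2+|\nabla u_j|^2+m_j^2|u_j|^2\bigr)
-\mathrm{Re}\,(u_1^2\,\overline u_2), \\
&E(\vec u,\vec v)=\int_{\R^N} e(\vec u,\vec v)\,dx, \qquad
Q(\vec u,\vec v)=(v_1,iu_1)_{L^2}+2(v_2,iu_2)_{L^2}.
\end{align*}
We take the following local theory as known (see \cite{miyazaki, segal}).

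\begin{proposition} \label{lwp}
Each $(\vec u_0,\vec v_0)\in X$ is the initial value of exactly one maximal solution
$(\vec u,\p_t\vec u)\in C([0,T_{\max}),X)$ of \eqref{nlkg}.
The quantities $E$ and $Q$ are constant along this solution.
If $T_{\max}<\infty$, its norm in $X$ tends to $\infty$ as $t\to T_{\max}$.
\end{proposition}

Fix $\omega\in\R$ with $\omega^2<\min\{m_1^2,\,m_2^2/4\}$.
The pair $(e^{i\omega t}\phi_1,e^{2i\omega t}\phi_2)$ solves \eqref{nlkg} when
\begin{equation} \label{SP}
\begin{cases}
-\Delta \phi_{1}+(m_1^2-\omega^2) \phi_{1}=2\overline \phi_{1} \phi_{2}, \\
-\Delta \phi_{2}+(m_2^2-4\omega^2) \phi_{2}=\phi_{1}^2.
\end{cases}
\end{equation}
A \textit{ground state} is a nonzero solution of \eqref{SP} in $H^1(\R^N)^2$
whose action $J_\omega$, defined in \eqref{def-J}, is least among all such solutions.
From now on, $\vec\phi_\omega=(\phi_{1,\omega},\phi_{2,\omega})$
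is any radial ground state, and
$\vec\psi_\omega=(i\omega\phi_{1,\omega},\,2i\omega\phi_{2,\omega})$.

\begin{definition}
The standing wave $(e^{i\omega t}\phi_{1,\omega},e^{2i\omega t}\phi_{2,\omega})$
is \textit{strongly unstable} if every neighborhood of
$(\vec\phi_\omega,\vec\psi_\omega)$ in $X$ contains initial data with $T_{\max}<\infty$.
\end{definition}

For the scalar Klein-Gordon equation with an $L^2$-subcritical power and $N\ge2$,
Ohta and Todorova \cite{OT} obtained strong instability
up to and including the critical frequency.
Miyazaki \cite{miyazaki} carried their method over to \eqref{nlkg}.
In dimensions two and three, his result requires the mass resonance $m_2=2m_1$
together with $(5-N)\omega^2\le m_1^2$.
Ohta \cite{ohta25} then removed the resonance condition.
The later instability result of Dong, Duan, Gan and Wu \cite{DDGW}
is for $N=5$ and $\omega=0$.

Our aim is a simpler proof of Ohta's theorem, which reads as follows.

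\begin{theorem}[Ohta \cite{ohta25}] \label{thm1}
Let $N\in\{2,3\}$, $m_1,m_2>0$ and
\begin{equation} \label{SC1}
(5-N)\omega^2\le\min\bigl\{m_1^2,\,m_2^2/4\bigr\}.
\end{equation}
For every radial ground state $\vec\phi_\omega$ of \eqref{SP}, the standing wave
$(e^{i\omega t}\phi_{1,\omega},e^{2i\omega t}\phi_{2,\omega})$
is strongly unstable.
\end{theorem}

\begin{remark}
Like the proof in \cite{ohta25}, ours uses only the following consequence of \eqref{SC1}:
\begin{equation} \label{SC2}
\bigl\{m_1^2-(5-N)\omega^2\bigr\}\|\phi_{1,\omega}\|^2
+\bigl\{m_2^2-4(5-N)\omega^2\bigr\}\|\phi_{2,\omega}\|^2\ge0.
\end{equation}
\end{remark}

\begin{remark}
Our blowup data are smooth and compactly supported.
The blowup lemma of \cite{ohta25} also covers radial data without compact support,
but Theorem \ref{thm1} does not need this.
\end{remark}

The only earlier proof of Theorem \ref{thm1} that we know of is the one in \cite{ohta25}.
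We simplify it in two ways.

First, that proof imports two results from \cite{miyazaki}:
a localized virial inequality with error terms, and the boundedness in $X$
of global solutions (see also \cite{cazenave, OT}), which controls those errors.
We use neither. For compactly supported solutions, the virial functional $H$
is exactly the second time derivative of
\[
\frac12\int_{\R^N}|x|^2e(\vec u,\p_t\vec u)\,dx-\|\vec u\|^2.
\]
For radial functions, this quantity has a lower bound depending only on $\|\vec u\|$.
Hence a global solution with $H\le-\delta<0$ must satisfy $\|\vec u(t)\|\to\infty$,
which is ruled out by concavity.

Second, the key estimate in \cite{ohta25}, modeled on \cite{ohta18}, assumes $H\le0$.
Its proof compares values of an auxiliary function along a scaling orbit,
and a separate invariance lemma then propagates the sign of $H$.
Our Proposition \ref{key} assumes no sign for $H$,
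and it comes from the Cauchy-Schwarz inequality.

Several ingredients are borrowed.
The functional $H$ appears in \cite{OT, miyazaki}.
From \cite{ohta25} we take the scaled data in Lemma \ref{data},
the idea of comparing values of the functional $L$ below,
and the division into two cases by the size of the kinetic energy.
Invariant sets below the ground state go back to Payne and Sattinger \cite{PS}.
The second moment argument imitates Glassey's \cite{glassey} for the Schr\"odinger equation,
and the second moment of the energy is familiar from the conformal identity
for wave equations (see \cite{straussbook}).
The concavity argument is Levine's \cite{levine};
it is also the elementary starting point of the bounds in \cite{cazenave}.

Section \ref{sect2} derives the virial identity and a blowup criterion,
and Section \ref{sect3} gives the variational inequality that we need.
In Section \ref{sect4} we deduce Theorem \ref{thm1} from Proposition \ref{key},
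whose proof is in Section \ref{sect5}.

\section{Virial identity} \label{sect2}

Put $\alpha=4-N$ and
\begin{align*}
&G(\vec u)=\mathrm{Re}\int_{\R^N}u_1^2\,\overline u_2\,dx, \qquad
M(\vec u)=\frac12\sum_{j=1}^2m_j^2\|u_j\|^2, \\
&L(\vec u)=G(\vec u)-\frac12\|\nabla\vec u\|^2,
\end{align*}
so that $E(\vec u,\vec v)=\frac12\|\vec v\|^2+M(\vec u)-L(\vec u)$. Let
\begin{align}
&H(\vec u,\vec v)=\alpha E(\vec u,\vec v)-\alpha\|\vec v\|^2-2L(\vec u),
\label{def-H} \\
&V(\vec u,\vec v)=\frac12\int_{\R^N}|x|^2e(\vec u,\vec v)\,dx,
\nonumber
\end{align}
where $V$ is defined for compactly supported $(\vec u,\vec v)\in X$.

Let $\mathcal D$ be the set of radial $C_c^\infty$ elements of $X$.
A solution with data in $\mathcal D$ has the following standard properties.
It is radial, by uniqueness.
The nonlinearity $F(\vec u)=(2\overline u_1u_2,\,u_1^2)$ satisfies
$\|F(\vec u)\|_{H^1}\le C\|\vec u\|_{H^1}\|\vec u\|_{H^2}$,
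so Gronwall's inequality gives $\vec u\in C^k([0,T_{\max}),H^{2-k})$ for $k=0,1,2$.
By finite speed of propagation, $\vec u(t)$ is supported in a ball $|x|\le R+t$.
These properties justify the computations below.

\begin{lemma} \label{virial}
Let $\vec u$ solve \eqref{nlkg} with data in $\mathcal D$, and put
$y(t)=\|\vec u(t)\|^2$ and $V(t)=V(\vec u(t),\p_t\vec u(t))$. Then
\begin{align}
&y''=5\|\p_t\vec u\|^2+\|\nabla\vec u\|^2+2M(\vec u)-6E(\vec u,\p_t\vec u),
\label{virial1} \\
&(V-y)''=H(\vec u,\p_t\vec u).
\label{virial2}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{nlkg} and $(F(\vec u),\vec u)_{L^2}=3G(\vec u)$ we get
\begin{equation} \label{ypp}
y''=2\|\p_t\vec u\|^2-2\|\nabla\vec u\|^2-4M(\vec u)+6G(\vec u),
\end{equation}
which is \eqref{virial1}.
The local energy law
$\p_te=\mathrm{div}\sum_j\mathrm{Re}\,(\p_t\overline u_j\,\nabla u_j)$ gives
$V'=-(x\cdot\nabla\vec u,\p_t\vec u)_{L^2}$.
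Integration by parts shows that
\[
(x\cdot\nabla w,w)_{L^2}=-\frac N2\|w\|^2, \qquad
(x\cdot\nabla w,\Delta w)_{L^2}=\frac{N-2}{2}\|\nabla w\|^2
\]
and $(x\cdot\nabla\vec u,F(\vec u))_{L^2}=-NG(\vec u)$. Therefore
\[
V''=\frac N2\|\p_t\vec u\|^2-\frac{N-2}{2}\|\nabla\vec u\|^2-NM(\vec u)+NG(\vec u).
\]
Subtracting \eqref{ypp}, we obtain
\[
(V-y)''=-\frac\alpha2\|\p_t\vec u\|^2+\alpha M(\vec u)-(\alpha+2)L(\vec u)
=H(\vec u,\p_t\vec u). \qedhere
\]
\end{proof}

The moment $V$ need not be positive. The next lemma makes up for this.
It rests on a weighted form of the radial lemma of Strauss \cite{strauss}.

\begin{lemma} \label{lower}
There is $C=C(N,m_1,m_2)$ such that
\[
V(\vec u,\vec v)\ge-C\|\vec u\|^{2(N+1)/(N-1)}
\]
for all radial, compactly supported $(\vec u,\vec v)\in X$.
\end{lemma}

\begin{proof}
Put $a=\|\vec u\|$ and
$A=\bigl(\int_{\R^N}|x|^2(|\nabla\vec u|^2+|\vec u|^2)\,dx\bigr)^{1/2}$.
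For $r>0$,
\[
r^N|\vec u(r)|^2
\le2\int_r^\infty|\vec u(s)|\cdot s|\p_s\vec u(s)|\,s^{N-1}\,ds\le CaA.
\]
Together with H\"older's inequality, this yields
\[
\int_{\R^N}|x|^2|\vec u|^3\,dx
\le C(aA)^{1/2}\int_{\R^N}|x|^{2-N/2}|\vec u|^2\,dx
\le C(aA)^{1/2}A^{2-N/2}a^{N/2}.
\]
Thus $V(\vec u,\vec v)\ge cA^2-Ca^{(N+1)/2}A^{(5-N)/2}$
with $c=\min\{1,m_1^2,m_2^2\}/4$.
Since $(5-N)/2<2$, Young's inequality gives the claim.
\end{proof}

\begin{proposition} \label{blowup}
Let $\vec u$ solve \eqref{nlkg} with data in $\mathcal D$.
If there is $\delta>0$ with $H(\vec u(t),\p_t\vec u(t))\le-\delta$ on $[0,T_{\max})$,
then $T_{\max}<\infty$.
\end{proposition}

\begin{proof}
Suppose that $T_{\max}=\infty$.
By \eqref{virial2}, $(y-V)''\ge\delta$, so $y-V\to\infty$ as $t\to\infty$.
Lemma \ref{lower} gives $y-V\le y+Cy^{(N+1)/(N-1)}$, and hence $y\to\infty$.

For all large $t$ we then have $y>0$ and $2M(\vec u)\ge6E$,
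so that \eqref{virial1} implies
\[
yy''\ge5\|\vec u\|^2\|\p_t\vec u\|^2\ge\frac54(y')^2,
\qquad\text{that is,}\qquad (y^{-1/4})''\le0.
\]
A positive concave function on a half-line $[t_0,\infty)$ is nondecreasing.
This contradicts $y^{-1/4}\to0$.
\end{proof}

\section{Characterization of ground states} \label{sect3}

The solutions of \eqref{SP} are the critical points of
\begin{equation} \label{def-J}
J_\omega(\vec u)=M_\omega(\vec u)-L(\vec u),
\end{equation}
where
\[
M_\omega(\vec u)=\frac{m_1^2-\omega^2}{2}\|u_1\|^2+\frac{m_2^2-4\omega^2}{2}\|u_2\|^2.
\]
For $\lambda>0$, the scaling $\vec u^\lambda(x)=\lambda^2\vec u(\lambda x)$
multiplies $\|u_j\|^2$ by $\lambda^\alpha$, and it multiplies
$\|\nabla\vec u\|^2$, $G(\vec u)$ and $L(\vec u)$ by $\lambda^{\alpha+2}$.
We abbreviate
\[
M_*=M_\omega(\vec\phi_\omega), \qquad L_*=L(\vec\phi_\omega), \qquad
d=J_\omega(\vec\phi_\omega)=M_*-L_*.
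\]
We use two classical facts, whose proofs are recalled in Remark \ref{standard}.
They are the Nehari characterization
\begin{equation} \label{nehari}
J_\omega(\vec u)\ge d \quad\text{if}\quad \vec u\ne\vec0, \quad
2M_\omega(\vec u)=3G(\vec u)-\|\nabla\vec u\|^2,
\end{equation}
and the Pohozaev identity
\begin{equation} \label{poho}
\alpha M_*=(\alpha+2)L_*, \qquad\text{or equivalently}\qquad \alpha d=2L_*.
\end{equation}
By \eqref{poho}, we have $L_*>0$, and
$J_\omega((\vec\phi_\omega)^\lambda)=\lambda^\alpha M_*-\lambda^{\alpha+2}L_*$
is largest at $\lambda=1$.

The next lemma is a scale invariant form of the characterization in \cite{ohta25}.
As there, we rescale onto the Nehari manifold,
following Jeanjean and Le Coz \cite{JJLC}.

\begin{lemma} \label{VC}
If $\vec u\in H^1(\R^N)^2$ and $L(\vec u)>0$, then
\[
M_\omega(\vec u)\ge M_*\bigl(L(\vec u)/L_*\bigr)^{\alpha/(\alpha+2)}.
\]
\end{lemma}

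\begin{proof}
Both sides scale by $\lambda^\alpha$, so we may assume that $L(\vec u)=L_*$.
Since $3G(\vec u)-\|\nabla\vec u\|^2\ge3L(\vec u)>0$,
there is $\lambda>0$ for which $\vec u^\lambda$ satisfies the constraint in \eqref{nehari}.
For this $\lambda$,
\[
\lambda^\alpha M_*-\lambda^{\alpha+2}L_*\le d\le J_\omega(\vec u^\lambda)
=\lambda^\alpha M_\omega(\vec u)-\lambda^{\alpha+2}L_*,
\]
and so $M_\omega(\vec u)\ge M_*$.
\end{proof}

\begin{remark} \label{standard}
For completeness, here is the usual proof of \eqref{nehari} and \eqref{poho}.
Put $B(\vec u)=\frac12\|\nabla\vec u\|^2+M_\omega(\vec u)$, so that $J_\omega=B-G$.
Let $\kappa\in(0,\infty)$ be the supremum of $G/B^{3/2}$ over $\vec u\ne\vec0$.
Replacing each $u_j$ by the symmetric decreasing rearrangement of $|u_j|$
does not increase $B$ or decrease $G$.
Since $H^1_{\rm rad}(\R^N)$ embeds compactly in $L^3(\R^N)$ \cite{strauss},
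the supremum is attained at some $\vec z$ with $B(\vec z)=1$.
By the Lagrange multiplier rule, $2\vec z/(3\kappa)$ solves \eqref{SP}.

The constraint in \eqref{nehari} reads $2B=3G$, and every solution of \eqref{SP} satisfies it.
For nonzero functions it gives $J_\omega=B/3\ge4/(27\kappa^2)$,
with equality exactly for maximizers of $G/B^{3/2}$.
Hence $d=4/(27\kappa^2)$, which proves \eqref{nehari}, and $\vec\phi_\omega$ is a maximizer.
Differentiating $G/B^{3/2}$ along $(\vec\phi_\omega)^\lambda$ at $\lambda=1$ and using $2B=3G$,
we get $\p_\lambda J_\omega((\vec\phi_\omega)^\lambda)|_{\lambda=1}=0$,
which is \eqref{poho}.
\end{remark}

\section{Proof of Theorem \ref{thm1}} \label{sect4}

Let $S_\omega=E-\omega Q$. Completing the square gives
\begin{equation} \label{square}
S_\omega(\vec u,\vec v)=J_\omega(\vec u)+\frac12\|\vec w\|^2, \qquad
\vec w=(v_1-i\omega u_1,\ v_2-2i\omega u_2).
\end{equation}
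In particular, $S_\omega(\vec\phi_\omega,\vec\psi_\omega)=d$.
We introduce the conserved quantity
\[
\delta(\vec u,\vec v)
=\min\bigl\{\alpha d-\alpha S_\omega(\vec u,\vec v),\ \,
2M_*+2L_*-\alpha E(\vec u,\vec v)\bigr\}
\]
and the open set
\[
\mathcal U_\omega
=\{(\vec u,\vec v)\in X:\ \delta(\vec u,\vec v)>0,\ L(\vec u)>L_*\}.
\]

\begin{lemma} \label{invariant}
A solution of \eqref{nlkg} that starts in $\mathcal U_\omega$ remains in $\mathcal U_\omega$.
\end{lemma}

\begin{proof}
Since $\delta$ is conserved, the solution can leave $\mathcal U_\omega$
only if $L(\vec u(t))=L_*$ at some time.
At that time, \eqref{square} and Lemma \ref{VC} give
$S_\omega\ge J_\omega\ge M_*-L_*=d$, contrary to $\delta>0$.
\end{proof}

The main estimate is the following. We postpone its proof to Section \ref{sect5}.

\begin{proposition} \label{key}
If $(\vec u,\vec v)\in\mathcal U_\omega$, then
$H(\vec u,\vec v)\le-\delta(\vec u,\vec v)$.
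\end{proposition}

The assumption on the frequency enters only in the next lemma.
We write $\vec v_\lambda(x)=\lambda^{N-2}\vec v(\lambda x)$, so that
$Q(\vec u^\lambda,\vec v_\lambda)=Q(\vec u,\vec v)$ and
$\|\vec v_\lambda\|^2=\lambda^{-\alpha}\|\vec v\|^2$.

\begin{lemma} \label{data}
Under \eqref{SC2}, the pair
$((\vec\phi_\omega)^\lambda,(\vec\psi_\omega)_\lambda)$
lies in $\mathcal U_\omega$ whenever $\lambda>1$.
\end{lemma}

\begin{proof}
Since $5-N=\alpha+1$, condition \eqref{SC2} says that
$\alpha\|\vec\psi_\omega\|^2\le2M_*$.
As $M(\vec\phi_\omega)=M_*+\frac12\|\vec\psi_\omega\|^2$, the energy of the pair is
\[
\mathcal E(\lambda)
=\frac{\lambda^{-\alpha}+\lambda^\alpha}{2}\|\vec\psi_\omega\|^2
+\lambda^\alpha M_*-\lambda^{\alpha+2}L_*.
\]
For $\lambda>1$, we use \eqref{poho} and the strict convexity of $s\mapsto s^{-\alpha}$ to get
\begin{align*}
\lambda^{1-\alpha}\mathcal E'(\lambda)
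&=\frac\alpha2\|\vec\psi_\omega\|^2(1-\lambda^{-2\alpha})-\alpha M_*(\lambda^2-1) \\
&\le M_*\bigl\{1-\lambda^{-2\alpha}-\alpha(\lambda^2-1)\bigr\}<0.
\end{align*}
Thus $\mathcal E(\lambda)<\mathcal E(1)$.
The charge does not depend on $\lambda$, so the pair satisfies $S_\omega<d$. Moreover,
\[
\alpha\mathcal E(\lambda)<\alpha\mathcal E(1)
=\alpha\|\vec\psi_\omega\|^2+\alpha d\le2M_*+2L_*,
\]
and $L((\vec\phi_\omega)^\lambda)=\lambda^{\alpha+2}L_*>L_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The pairs in Lemma \ref{data} are radial, and they converge to
$(\vec\phi_\omega,\vec\psi_\omega)$ in $X$ as $\lambda\downarrow1$.
The set $\mathcal U_\omega$ is open, and $\mathcal D$ is dense in the radial subspace of $X$.
Hence every neighborhood of $(\vec\phi_\omega,\vec\psi_\omega)$ contains some
$(\vec u_0,\vec v_0)\in\mathcal U_\omega\cap\mathcal D$.
By Lemma \ref{invariant} and Proposition \ref{key}, the solution with these data satisfies
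\[
H(\vec u(t),\p_t\vec u(t))\le-\delta(\vec u_0,\vec v_0)<0, \qquad 0\le t<T_{\max}.
\]
Proposition \ref{blowup} now gives $T_{\max}<\infty$.
\end{proof}

\section{Proof of Proposition \ref{key}} \label{sect5}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $(\vec u,\vec v)\in\mathcal U_\omega$, and put $\ell=L(\vec u)-L_*>0$.

\vspace{1mm}\noindent
(Case 1) \ Suppose that $\alpha\|\vec v\|^2\ge2M_*$. Then \eqref{def-H} gives
\[
-H(\vec u,\vec v)\ge2M_*+2L_*-\alpha E(\vec u,\vec v)\ge\delta(\vec u,\vec v).
\]

\noindent
(Case 2) \ Suppose that $\alpha\|\vec v\|^2\le2M_*$.
Let $\theta=\alpha/(\alpha+2)$, which equals $L_*/M_*$ by \eqref{poho}.
By Taylor's formula,
$(1+h)^\theta\ge1+\theta h-\theta h^2/(\alpha+2)$ for $h\ge0$.
Taking $h=\ell/L_*$, we deduce from Lemma \ref{VC} and \eqref{poho} that
\[
M_\omega(\vec u)\ge M_*+\ell-\frac{\ell^2}{\alpha M_*},
\qquad\text{that is,}\qquad
J_\omega(\vec u)\ge d-\frac{\ell^2}{\alpha M_*}.
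\]
Since $S_\omega(\vec u,\vec v)<d$, the vector $\vec w$ in \eqref{square} satisfies
$\alpha\|\vec w\|^2\le2\ell^2/M_*$.
The Cauchy-Schwarz inequality then gives
\[
\alpha\,|(\vec v,\vec w)_{L^2}|\le(2M_*)^{1/2}\bigl(2\ell^2/M_*\bigr)^{1/2}=2\ell.
\]
Finally, $(\vec v,\vec w)_{L^2}=\|\vec v\|^2-\omega Q(\vec u,\vec v)$ and $2L_*=\alpha d$,
so \eqref{def-H} yields
\[
-H(\vec u,\vec v)
=\alpha(\vec v,\vec w)_{L^2}+2\ell+\alpha d-\alpha S_\omega(\vec u,\vec v)
\ge\delta(\vec u,\vec v). \qedhere
\]
\end{proof}

\end{document}
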